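\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\dist}{\operatorname{dist}}

\title{Faster linear-time matching algorithms\\ for graphs of bounded clique-width and their subclasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coudert, Ducoffe and Popa (SODA 2018) showed how to find a maximum matching in $\Oh(k^4\cdot n+m)$ time, where $k$ is the modular-width or the $P_4$-sparseness of the graph. For modular-width, Kratsch and Nelles (ESA 2018) lowered this to $\Oh(k^2\log k\cdot n+m)$. For the more general parameters split-width and clique-width, the known algorithms are superlinear even when the parameter is a constant.

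We improve both the dependency on the parameter and the range of the result. First, we give a deterministic $\Oh(k^{3/2}\cdot n+m)$-time algorithm, where $k$ is the modular-width, the $P_4$-sparseness or the \emph{split-width}. With the recently announced almost-linear algorithm for general graphs as a subroutine, the same method runs in expected time $k^{o(1)}\cdot(n+m)$. Second, we give a deterministic linear-time algorithm for \emph{every} class of bounded clique-width: from a $k$-expression of length $L$ it computes a maximum matching, or a maximum $b$-matching, in $\Oh(k6^k\cdot L)$ time.

Both results rest on a description, by $4^k$ integers, of how a graph with $k$ labels can be matched to the outside.
\end{abstract}

\section{Introduction}

Whether a maximum matching can be found in linear time is a long-standing question. Up to a logarithmic factor on dense graphs~\cite{GK04}, the best deterministic bound for graphs with $n$ vertices and $m$ edges is still the $\Oh(m\sqrt n)$ of Micali and Vazirani~\cite{MV80}. Faster randomized algorithms appeared in 2026. Li, Li and Zhang~\cite{LLZ26} obtain time $n^{2+o(1)}$, and a preprint of OpenAI~\cite{OAI26} claims time $(n+m)^{1+o(1)}$. None of these bounds is linear. It is therefore natural to ask which structure in the input permits linear time, and how the cost grows as this structure weakens.

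We study this question for \emph{clique-width} and for three of its upper bounds that come with linear-time decompositions: split-width, modular-width and $P_4$-sparseness. Our starting point is the main theorem of Coudert, Ducoffe and Popa~\cite{CDP19}, by which {\sc Maximum Matching} takes $\Oh(k^4\cdot n+m)$ time if $k$ is the modular-width or the $P_4$-sparseness. They suspected that linear time is also possible for bounded split-width.

\paragraph{Related work: parameterized matching algorithms.}
Kratsch and Nelles~\cite{KN18} replace each module by three vertices with capacities, and solve one $b$-matching instance per node of the modular decomposition. This takes $\Oh(k^2\log k\cdot n+m)$ time. Ducoffe and Popa~\cite{DP18a} found a similar gadget for splits, which gives time $\Oh(k\log^2k\cdot(n+m)\log n)$ for split-width $k$. By pruning the modular decomposition, they reach linear time for some subclasses, such as distance-hereditary graphs~\cite{DP18b}.

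For a graph given with a $k$-expression, Ducoffe~\cite{Duc22} obtains time $\tilde\Oh(f(k)\cdot(n+m))$ for some computable $f$. He applies Courcelle's theorem to the Tutte--Berge formula inside a recursive dissection of the graph. In the bipartite case he also gives a randomized $\tilde\Oh(k^2\cdot(n+m))$-time algorithm. For treewidth and further parameters, see~\cite{FLSPW18,HK19,IOO18}.

\subsection{Our results}

Table~\ref{tab:summary} compares our deterministic bounds with the best earlier ones that we know of.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|ll|}
\hline
Parameter $k$ & Earlier bound & \multicolumn{2}{l|}{This paper}\\
\hline
modular-width & $\Oh(k^2\log k\cdot n+m)$ \cite{KN18} & $\Oh(k^{3/2}\cdot n+m)$ & Theorem~\ref{thm:det}\\
split-width & $\Oh(k\log^2k\cdot(n+m)\log n)$ \cite{DP18a} & $\Oh(k^{3/2}\cdot n+m)$ & Theorem~\ref{thm:det}\\
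$P_4$-sparseness & $\Oh(k^4\cdot n+m)$ \cite{CDP19} & $\Oh(k^{3/2}\cdot n+m)$ & Theorem~\ref{thm:q}\\
clique-width & $\tilde\Oh(f(k)\cdot(n+m))$ \cite{Duc22} & $\Oh(k6^k\cdot L)$ & Theorem~\ref{thm:cw}\\
\hline
\end{tabular}
\caption{Running times for {\sc Maximum Matching}. In the last row a $k$-expression is given, and $L$ is its length. In the other rows the input is the graph alone.}
\label{tab:summary}
\end{table}

In the first three rows the running time is also $\Oh(k\sqrt{n(n+m)}+m)$, which is better on sparse graphs. Since modular-width and split-width are at most $n$, any exponent below $3/2$ for them would give a deterministic $\Oh(n^{5/2-\varepsilon})$-time algorithm for all graphs. No such algorithm is known to us.

For the same three parameters we also reduce the problem to ordinary matching in graphs of size $k^{\Oh(1)}$ (Theorems~\ref{thm:rand} and~\ref{thm:q}). Together with~\cite{OAI26}, this gives expected time
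\[
k^{o(1)}\cdot\min\{n+m,\ kn\}+\Oh(m).
\]
This last bound is the only result of the paper that depends on that preprint.

\paragraph{\sc Clique-width.}
Take a graph with $k$ labels, and join $x_i$ new vertices to the $i$th label class, for every $i$. The number of vertices missed by a maximum matching is a function of $x$, which we call the \emph{profile}. A direct dynamic program over its values has $n^{\Theta(k)}$ states. We show that the profile is determined by a table of $4^k$ integers, and that the table can be updated along an expression at a cost independent of $n$. A backward pass over the tables finds how many edges of each join to use, so no recursive dissection is needed.

The idea of using the Tutte--Berge formula here is from~\cite{Duc22}, and the shape of the profile for $k=1$ was found in~\cite{DP18a}. Our tables are in the spirit of the cut descriptions of multiterminal flows~\cite{HKNR98} and of the bisubmodular polyhedra of jump systems~\cite{BC95}, with parities added.

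\paragraph{\sc Split decomposition.}
Here we start from the gadget of~\cite{DP18a,KN18}, and we add two ingredients. Four evaluations determine a profile with one label, which removes the binary search of~\cite{DP18a}. Moreover, each evaluation reduces to a $b$-matching instance whose total capacity is $\Oh(N)$, where $N$ counts the vertices below the current node but \emph{outside its largest child}. Few nodes have a large $N$. So at most nodes we can use algorithms whose cost depends on the capacities, and these are faster than the strongly polynomial ones used before.

\medskip
For clique-width itself our dependency on $k$ is exponential. We do not settle whether time $k^{\Oh(1)}\cdot L$ is possible.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation and states the results that we borrow. Section~\ref{sec:cw} develops profiles and the algorithm for clique-width. Section~\ref{sec:split} contains the algorithms for split-width, modular-width and $P_4$-sparseness. Section~\ref{sec:appl} draws two further consequences.

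\section{Preliminaries}\label{sec:prelim}

All graphs are simple, and $0\in\N$. We work on a word RAM whose words can hold integers polynomial in the input size and in the sum of the capacities. We write $e_i$ for the $i$th unit vector, and $\|x\|$ for the sum of the entries of $x$.

\subsubsection*{Clique-width}

A \emph{$k$-expression} builds a graph with labels in $[k]=\{1,\dots,k\}$ by four operations: creating a labelled vertex, taking a disjoint union, renaming label $i$ to $j$, and joining every vertex labelled $i$ to every vertex labelled $j\ne i$. Its \emph{length} is its number of operations. The clique-width of $G$ is the least $k$ for which some $k$-expression builds $G$. For fixed $k$, length $\Oh(n)$ is enough.

\subsubsection*{Modular-width}

A \emph{module} is a set of vertices that all have the same neighbours outside the set. The modular decomposition expresses $G$ by nested substitutions into quotient graphs, each of which is complete, edgeless or prime (has only trivial modules). It can be found in $\Oh(n+m)$ time~\cite{TCHP08}. The modular-width $mw(G)$ is the largest order of a prime quotient, or $2$ if there is none.

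\subsubsection*{Split-width}

A \emph{split} of a connected graph is a bipartition of its vertices, with at least two on each side, whose crossing edges form a complete bipartite graph. To decompose along a split, we separate the sides and give each one a \emph{marker} vertex adjacent to its ends of the crossing edges. The inverse operation deletes the two markers and joins their neighbourhoods.

The canonical split decomposition is a tree of connected components, linked by pairs of markers. Each component is complete, a star, or prime (has no split). The decomposition can be found in $\Oh(n+m)$ time~\cite{CMR12}. The split-width $sw(G)$ is the largest order of a component that is neither complete nor a star, or $2$ if there is none. For a disconnected graph we take the maximum over its connected components. We have $sw(G)\le mw(G)+1$, see~\cite{CDP19}.

\subsubsection*{Graphs with few $P_4$'s}

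The $P_4$-sparseness $q(G)$ is the least $q\ge7$ such that no set of at most $q$ vertices contains more than $q-3$ induced paths on four vertices. We call a graph \emph{exceptional} if it is a prime spider, a disc or a spiked $p$-chain. These families are described in~\cite[Section~2]{CDP19}. We need only the following facts about them.

\begin{lemma}[\cite{Bab00,MR99}]\label{lem:exceptional}
Every prime quotient in the modular decomposition of $G$ is exceptional or has at most $q(G)$ vertices. Exceptional graphs can be recognized in linear time. They have expressions with an absolutely bounded number of labels, computable in linear time.
\end{lemma}

\subsubsection*{Matching problems}

\begin{center}\fbox{\begin{minipage}{.94\linewidth}
\begin{problem}[$b$-\textsc{Matching}]\
\begin{description}
\item[Input:] A graph $G=(V,E)$ and capacities $b\in\N^V$.
\item[Output:] A vector $z\in\N^E$ maximizing $\|z\|$ subject to $\sum_{e\ni v}z_e\le b_v$ for all $v\in V$.
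\end{description}
\end{problem}
\end{minipage}}\end{center}

{\sc Maximum Matching} is the case $b\equiv1$. The output is a list of edges with multiplicities. Let $G_b$ be obtained by replacing each vertex $v$ with $b_v$ pairwise nonadjacent copies. The $b$-matchings of $G$ are exactly the projections of the matchings of $G_b$.

A vertex is \emph{exposed} by a matching if no edge of the matching contains it. The \emph{deficiency} $\df(G)$ is the number of vertices exposed by a maximum matching. We write $\odd(G)$ for the number of components of odd order.

\begin{lemma}[Tutte--Berge and Gallai--Edmonds, see~\cite{LP86}]\label{lem:tb}
Every $U\subseteq V(G)$ satisfies $\df(G)\ge\odd(G-U)-|U|$. Equality holds for the Gallai--Edmonds set $U=A(G)$, which is invariant under all automorphisms of $G$.
\end{lemma}

\begin{lemma}[\cite{GK04}]\label{lem:gk}
On a graph with $p$ vertices, $r$ edges and $\|b\|\le B$, where $B\ge1$, $b$-{\sc Matching} can be solved deterministically in time {\rm(a)} $\Oh(\sqrt B\,(p+r+B))$, and in time {\rm(b)} $\Oh(p^3)$.
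\end{lemma}

To be precise, Goldberg and Karzanov encode the instance as a skew-symmetric network of size $\Oh(p+r)$, whose inner nodes have total transit capacity $\Delta\le2B$~\cite[Section~2.1]{GK04}. Their blocking flow algorithm has $\Oh(\sqrt\Delta)$ phases, each of cost $\Oh(p+r+\Delta)$, which is (a). Their Anstee-type algorithm costs $\Oh(pr)$ plus one ordinary maximum flow computation, which gives (b) with any cubic flow algorithm.

\section{Matching problems on bounded clique-width graphs}\label{sec:cw}

We first describe profiles by small tables (Section~\ref{sec:tables}). We then determine how they change along an expression (Section~\ref{sec:ops}), and turn this into an algorithm (Section~\ref{sec:cwalgo}).

\subsection{Profiles and their tables}\label{sec:tables}

A \emph{$k$-labelled graph} is a graph $H$ with subsets $S_1,\dots,S_k$ of $V(H)$. The subsets may be empty and may overlap.

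\begin{definition}
For a \emph{demand} $x\in\N^k$, let $H\langle x\rangle$ be obtained from $H$ by adding, for each $i$, a set $W_i$ of $x_i$ new vertices, each with neighbourhood exactly $S_i$. The new vertices are called \emph{terminals}. The \emph{profile} of $H$ is the function $\delta_H(x)=\df(H\langle x\rangle)$.
\end{definition}

Adding a vertex changes the deficiency by exactly one, and at most $|S_i|$ vertices of $W_i$ can be matched. Hence
\begin{equation}\label{eq:lip}
\delta_H(x+e_i)-\delta_H(x)\in\{-1,+1\},\qquad\text{and this difference is $+1$ if $x_i\ge|S_i|$.}
\end{equation}

A \emph{type} is a word $\sigma\in\Sigma^k$ over the alphabet $\Sigma=\{+,-,0,1\}$. A demand $x$ \emph{fits} $\sigma$, written $x\models\sigma$, if $x_i\equiv\sigma_i\pmod 2$ whenever $\sigma_i\in\{0,1\}$. We put
\[
\sigma\cdot x=\sum_{i:\,\sigma_i=+}x_i-\sum_{i:\,\sigma_i=-}x_i .
\]

\begin{definition}
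The \emph{table} of $H$ consists of the $4^k$ integers
$c_H(\sigma)=\min_{x\models\sigma}\big(\delta_H(x)-\sigma\cdot x\big)$.
\end{definition}

The minimum exists because $\delta_H(x)\ge\|x\|-|V(H)|$. This bound, and the smallest demand fitting $\sigma$, show that $|c_H(\sigma)|\le|V(H)|+k$. The next lemma says that the table loses no information.

\begin{lemma}\label{lem:dual}
For every $x\in\N^k$ we have $\displaystyle\delta_H(x)=\max_{\sigma:\,x\models\sigma}\big(c_H(\sigma)+\sigma\cdot x\big)$.
\end{lemma}

\begin{proof}
By definition, every term on the right is at most $\delta_H(x)$. We exhibit a type that gives equality.

Let $U=A(H\langle x\rangle)$ and $U_0=U\cap V(H)$. Any permutation of $W_i$ is an automorphism, so $W_i$ is contained in $U$ or disjoint from it. Set $\sigma_i=-$ if $W_i\subseteq U$, which includes the case $x_i=0$. Otherwise, set $\sigma_i=+$ if $S_i\subseteq U$, and $\sigma_i=x_i\bmod2$ if not. Then $x\models\sigma$.

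In $H\langle x\rangle-U$, the terminals with $\sigma_i=+$ are isolated, and every other component meets $V(H)$. Let $o$ be the number of odd components that meet $V(H)$. By Lemma~\ref{lem:tb},
\[
\delta_H(x)=o-|U_0|+\sigma\cdot x .
\]
Note also that if $\sigma_i\in\{0,1\}$, then $W_i\cup(S_i\setminus U)$ lies in a single component.

Now take any $y\models\sigma$. From $H\langle y\rangle$, delete $U_0$ and the terminals with $\sigma_i=-$. The terminals with $\sigma_i=+$ are again isolated. Consider a component $C$ counted by $o$, and replace each set $W_i\subseteq C$ by the corresponding $y_i$ terminals. The resulting set has odd size, since $y_i\equiv x_i\pmod2$ for these $i$. No edge of the remaining graph leaves this set, so it contains an odd component. Distinct components $C$ give disjoint sets. Lemma~\ref{lem:tb} thus yields $\delta_H(y)\ge o-|U_0|+\sigma\cdot y$. Therefore $c_H(\sigma)=o-|U_0|=\delta_H(x)-\sigma\cdot x$.
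\end{proof}

We also need to recover the profile in some coordinates while minimizing over the others. For $D\subseteq[k]$, $\tau\in\Sigma^{[k]\setminus D}$ and $x\in\N^D$, let
\[
\delta_H^\tau(x)=\min_{y\models\tau}\big(\delta_H(x,y)-\tau\cdot y\big).
\]

\begin{lemma}\label{lem:partial}
We have $\displaystyle\delta_H^\tau(x)=\max_{\sigma\in\Sigma^D:\,x\models\sigma}\big(c_H(\sigma,\tau)+\sigma\cdot x\big)$.
\end{lemma}

\begin{proof}
It suffices to find a graph $H'$, labelled by $D$, and a constant $\kappa$ with $\delta_{H'}=\delta_H^\tau+\kappa$. Indeed, then $c_{H'}(\sigma)=c_H(\sigma,\tau)+\kappa$, and we apply Lemma~\ref{lem:dual} to $H'$.

We can eliminate the labels outside $D$ one at a time. So suppose that there is just one, with set $S$ and letter $\tau$. Fix $x$ and write $f(y)=\delta_H(x,y)$. In each case below, $H'$ and $\kappa$ do not depend on $x$.
\begin{itemize}
\item Case $\tau=-$. By~\eqref{eq:lip}, $f(y)+y$ is smallest at $y=0$. Take $H'=H$ and $\kappa=0$.
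\item Case $\tau=+$. By~\eqref{eq:lip}, $f(y)-y$ is smallest at $y=|S|$. Let $H'$ be $H$ with $|S|$ terminals joined to $S$, and let $\kappa=|S|$.
\item Case $\tau\in\{0,1\}$. Let $H'$ be $H$ with a new clique joined to $S$, of order $R>|S|$ with $R\equiv\tau\pmod2$. Let $\kappa=0$.

By~\eqref{eq:lip}, the minimum of $f(y)$ over $y\equiv\tau$ is attained at some $y\le R$. Use $y$ clique vertices as terminals and pair up the other $R-y$. This shows $\delta_{H'}(x)\le\delta^\tau_H(x)$.

Conversely, suppose that a maximum matching of $H'\langle x\rangle$ matches $y$ clique vertices into $S$. If $y\equiv\tau$, deleting the other clique vertices shows $f(y)\le\delta_{H'}(x)$. If not, then $R-y$ is odd and some clique vertex is exposed. Keeping that vertex as well shows $f(y+1)\le\delta_{H'}(x)$.\qedhere
\end{itemize}
\end{proof}

\subsection{The effect of the operations}\label{sec:ops}

We use slightly more general operations than those of a $k$-expression, similar to the ones of multi-clique-width~\cite{Fur17}.
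\begin{itemize}
\item \emph{Creation} makes an independent set of $b\ge0$ vertices, and puts it in $S_i$ for all $i$ in some $I\subseteq[k]$.
\item \emph{Union} takes the disjoint union of two labelled graphs, label by label.
\item \emph{Renaming} $i$ to $j\neq i$ replaces $(S_i,S_j)$ with $(\emptyset,S_i\cup S_j)$.
\item \emph{Joining} $i$ and $j\ne i$ requires $S_i\cap S_j=\emptyset$, and adds all missing edges between the two sets.
\end{itemize}

A \emph{solution} for the demand $x$ consists of a matching $M$ of $H$ and pairwise disjoint lists $A_i\subseteq S_i$ of exposed vertices, with $|A_i|\le x_i$. Think of $A_i$ as the vertices matched to $W_i$. The \emph{loss} of the solution is
\[
|V(H)|+\|x\|-2|M|-2\textstyle\sum_i|A_i| .
\]
This is the number of exposed vertices in the corresponding matching of $H\langle x\rangle$. So $\delta_H(x)$ is the minimum loss.

\begin{lemma}\label{lem:ops}
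Let $H$ result from a creation, from the union of $H_1$ and $H_2$, or from a renaming or a join in $H'$. Then, respectively,
\begin{align}
\delta_H(x)&=\Big|b-\sum_{i\in I}x_i\Big|+\sum_{i\notin I}x_i,\label{eq:create}\\
\delta_H(x)&=\min_{0\le y\le x}\ \delta_{H_1}(y)+\delta_{H_2}(x-y),\label{eq:union}\\
\delta_H(x)&=x_i+\min_{0\le z\le x_j}\delta_{H'}\big(x-x_ie_i+z(e_i-e_j)\big),\label{eq:rename}\\
\delta_H(x)&=\min_{z\ge0}\ \delta_{H'}\big(x+z(e_i+e_j)\big).\label{eq:join}
\end{align}
The last minimum is attained at some $z\le|V(H)|$.
\end{lemma}

\begin{proof}
After a creation, $H\langle x\rangle$ is a complete bipartite graph plus isolated vertices. This gives~\eqref{eq:create}.

To prove ``$\ge$'' in the other equations, take an optimal solution for $x$ in $H$. For a union, restrict it to the two graphs, with $y_i=|A_i\cap V(H_1)|$. For a renaming, move to $A_i$ the $z$ members of $A_j$ that lie in the old set $S_i$. For a join, remove from $M$ its $z$ edges that are not in $H'$, and put their ends in $A_i$ and $A_j$. The total loss drops by $x_i$ for a renaming, and is unchanged otherwise.

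To prove ``$\le$'', take solutions for the demands on the right. For a union or a renaming, concatenate the appropriate lists. The losses add up in the first case, and the loss grows by $x_i$ in the second. For a join, perform $z$ \emph{pairing rounds}. A round removes one vertex from each of $A_i$ and $A_j$ that is nonempty, and if it removes two vertices then it adds the edge between them to $M$. Afterwards $|A_i|\le x_i$ and $|A_j|\le x_j$. Each round lowers $|M|+|A_i|+|A_j|$ by at most one, while the total demand falls by $2z$ in all. So the loss does not increase.
\end{proof}

\subsection{Algorithm}\label{sec:cwalgo}

Our updates reduce to very small integer programs. Call a program $\min\{a^\top z: Az\le w,\ z\in\mathbb Z^p\}$ \emph{small} if it has a finite optimum, $A$ has rank $p$, and the dimensions and the integer entries of $A$ and $a$ are bounded by an absolute constant. The integer vector $w$ is arbitrary.

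\begin{lemma}[folklore]\label{lem:ip}
A small program can be solved with $\Oh(1)$ arithmetic operations.
\end{lemma}

\begin{proof}
Find an optimal vertex of the linear relaxation by trying all bases. By~\cite{CGST86}, some optimal integer point is within $\ell_\infty$-distance $p\Delta$ of it, where $\Delta$ bounds the subdeterminants of $A$ in absolute value. This leaves $\Oh(1)$ points to test.
\end{proof}

\begin{lemma}\label{lem:forward}
The table of the result of an operation can be computed from the tables of its arguments in $\Oh(k6^k)$ time.
\end{lemma}

\begin{proof}
\emph{Creation.} Let $o$ and $o'$ count the letters $1$ of $\sigma$ inside and outside $I$. By~\eqref{eq:create},
\[
c_H(\sigma)=o'+\begin{cases}
o-b&\text{if $\sigma_i=+$ for some $i\in I$,}\\
b&\text{if $\sigma_i=-$ for all $i\in I$,}\\
\max\{o-b,\ (b-o)\bmod2\}&\text{otherwise.}
\end{cases}
\]
Indeed, the coordinates with letter $-$ can be set to $0$. In the first case, $|b-\sum_Ix_i|\ge\sum_Ix_i-b$ gives the lower bound, and it is attained by setting one coordinate of $I$ with letter $+$ to $b$ and all others to their least values. In the third case, $\sum_Ix_i$ ranges over $o,o+2,o+4,\dots$

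\smallskip
\emph{Union.} Substituting~\eqref{eq:union} in the definition of the table gives
\begin{equation}\label{eq:conv}
c_H(\sigma)=\min_{\sigma',\sigma''}\ c_{H_1}(\sigma')+c_{H_2}(\sigma'').
\end{equation}
Here $\sigma'_i=\sigma''_i=\sigma_i$ if $\sigma_i$ is a sign. Otherwise $\sigma'_i$ and $\sigma''_i$ are bits whose sum modulo $2$ is $\sigma_i$. Over all $\sigma$ there are $6^k$ pairs $(\sigma',\sigma'')$.

\smallskip
\emph{Renaming and join.} Write a type as $(\sigma,\tau)$, where $\sigma$ is its part on $D=\{i,j\}$. Substitute~\eqref{eq:rename} or~\eqref{eq:join} in the definition of the table, and minimize first over the coordinates outside $D$. We get
\[
c_H(\sigma,\tau)=\min\Big(\varepsilon x_i+\delta^\tau_{H'}(y_i,y_j)-\sigma\cdot(x_i,x_j)\Big),
\]
where the minimum is over $x_i,x_j,z\in\N$ with $(x_i,x_j)\models\sigma$. For a renaming we have $\varepsilon=1$, $z\le x_j$ and $(y_i,y_j)=(z,x_j-z)$. For a join we have $\varepsilon=0$ and $(y_i,y_j)=(x_i+z,x_j+z)$.

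Fix the parities of $x_i,x_j,z$, in one of at most eight ways. This fixes the parities of $y_i$ and $y_j$. By Lemma~\ref{lem:partial}, $\delta^\tau_{H'}(y_i,y_j)$ is then the maximum of nine known affine functions with coefficients in $\{-1,0,1\}$. Write each of $x_i,x_j,z$ as its parity plus twice a nonnegative integer variable, and add one variable bounded below by the nine functions. The result is a small program. So each of the $4^k$ entries takes $\Oh(1)$ lookups and arithmetic operations.
\end{proof}

\begin{lemma}\label{lem:backward}
Given $x$ and the tables of the arguments, a minimizer in~\eqref{eq:union}, \eqref{eq:rename} or~\eqref{eq:join} can be found in $\Oh(k6^k)$ time.
\end{lemma}

\begin{proof}
We start with a \emph{line search}. Suppose that we know the table of a $p$-labelled graph $F$, and want to minimize $\delta_F(w+z(e_i\pm e_j))$ over an interval of integers $z$ on which the argument is nonnegative. Fix the parity of $z$. By Lemma~\ref{lem:dual}, the objective is the maximum of $3^p$ affine functions of $z$, with slopes in $\{-2,\dots,2\}$. Keep the largest function of each slope and apply Lemma~\ref{lem:ip}. This takes $\Oh(p4^p)$ time, and it handles~\eqref{eq:rename} and~\eqref{eq:join}.

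For~\eqref{eq:union} we choose $y_1,\dots,y_k$ in turn, so that the chosen values always extend to a minimizer. At step $i$, let $H_1^i$ be $H_1$ with $y_j$ terminals joined to $S_j$ for every $j<i$, labelled by $S_i,\dots,S_k$ only. Define $H_2^i$ in the same way, with $x_j-y_j$ terminals. We maintain the tables of these two graphs.

Let $F$ be their disjoint union, in which the two sets of label $i$ are kept as separate labels and the later sets are united as usual. Equations~\eqref{eq:union} and~\eqref{eq:conv} hold for $F$, with splitting in the united labels only. So the table of $F$ is obtained from $16\cdot6^{k-i}$ pairs. Moreover, $\delta_F(z,x_i-z,x_{i+1},\dots,x_k)$ is the least value in~\eqref{eq:union} among the vectors that begin with $y_1,\dots,y_{i-1},z$. A line search over $0\le z\le x_i$ therefore gives a valid $y_i$.

By definition $c_{H_1^{i+1}}(\tau)=\delta^\tau_{H_1^i}(y_i)$, which is a maximum of three known numbers by Lemma~\ref{lem:partial}. The same holds for $H_2^{i+1}$, with $x_i-y_i$. Step $i$ takes $\Oh(k6^{k-i})$ time, and the bound follows.
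\end{proof}

\begin{theorem}\label{thm:cw}
Given a $k$-expression of $G$ of length $L$, {\sc Maximum Matching} and $b$-{\sc Matching} can be solved deterministically in $\Oh(k6^k\cdot L)$ time. The same holds if a vertex may be created with several labels, provided that joins are between disjoint sets.
\end{theorem}

\begin{proof}
If we create $b_v$ vertices in place of each $v$, the expression builds $G_b$. We make three passes over it.

The first pass goes upwards and stores all the tables (Lemma~\ref{lem:forward}). The second pass goes downwards. It gives the demand $0$ to the root, and gives to the arguments of each operation the demands of a minimizer (Lemma~\ref{lem:backward}). We take $z\le\|b\|$ at the joins, so all demands are $\Oh(L\|b\|)$.

The third pass goes upwards and builds a solution for each demand. At a creation, it fills the lists $A_i$, $i\in I$, greedily, which is optimal. Elsewhere it uses the concatenations and pairing rounds from the proof of Lemma~\ref{lem:ops}. By induction all these solutions are optimal. The one at the root is a maximum matching of $G_b$.

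It remains to bound the cost of the third pass. We store the lists as linked lists of entries (vertex of $G$, number of copies). Entries arise only at creations, so there are at most $kL$ of them. A concatenation takes constant time. At a join, we perform at once all the rounds that involve the same first entries, and we stop if both lists are empty. Such a batch takes constant time and outputs at most one edge with its multiplicity. It either exhausts an entry or finishes the join. So the pass takes $\Oh(kL)$ time.
\end{proof}

\section{Fully polynomial algorithms with split decomposition}\label{sec:split}

Across a split only one label matters, but a component of the decomposition can be large. We reduce the work at each component to five instances of $b$-{\sc Matching} with small capacities, and then bound the total cost of these instances.

\subsection{Composition trees}

The following notion covers both split and modular decomposition.

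\begin{definition}
A \emph{composition tree} is a rooted tree in which every internal node $t$ has $\ell_t\ge2$ children, a graph $Q_t$ on these children, and a nonempty set $P_t$ of children. Each node defines a $1$-labelled graph $(G_t,S_t)$. At a leaf, $G_t$ is a single vertex, which belongs to $S_t$. At an internal node, $G_t$ is the disjoint union of the graphs $G_i$ of the children, plus all edges between $S_i$ and $S_j$ for every $ij\in E(Q_t)$, and $S_t=\bigcup_{i\in P_t}S_i$. The tree \emph{represents} the graph at its root.
\end{definition}

\begin{lemma}\label{lem:tree}
In $\Oh(n+m)$ time we can compute a composition tree that represents $G$ and has $\ell_t\le sw(G)$ for all $t$.
\end{lemma}

\begin{proof}
Connected components can be combined by binary nodes with edgeless $Q_t$, so let $G$ be connected, with $n\ge3$. Root its canonical split decomposition at any component. The children of a component $t$ are its vertices other than the marker leading to its parent. A vertex of $G$ stands for a leaf, and a marker for the adjacent component. Let $Q_t$ be the graph induced by the children, and let $P_t$ be the neighbourhood of the parent marker (all children, at the root). By induction, undoing the decomposition below $t$ gives $G_t$ plus the parent marker, with neighbourhood $S_t$. So the tree represents $G$.

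It remains to break up the complete graphs and the stars. A complete graph becomes a chain of binary nodes with $Q=K_2$, and a star centred at the parent marker becomes a chain with $Q$ edgeless. In these chains $P$ contains both children. For a star centred at a child $c$, we gather the other children by an edgeless chain, and attach $c$ by a binary node with $Q=K_2$ and $P=\{c\}$.
\end{proof}

Fix any composition tree that represents $G$. Let $n_t=|V(G_t)|$, and let $\delta_t$ be the profile of $(G_t,S_t)$. For an internal node $t$, let $s_t=\ell_t+|E(Q_t)|$, and let $m_t=\sum_{ij\in E(Q_t)}|S_i||S_j|$ be the number of edges of $G$ added at $t$. All the sets $S_i$ are nonempty, so
\[
\sum_t\ell_t\le2n,\qquad\sum_tm_t=m,\qquad\sum_ts_t\le2n+m.
\]
Choose a child $h$ of $t$ with the largest $n_h$, and call it \emph{heavy}. The \emph{light size} of $t$ is $N_t=n_t-n_h\ge1$. The next lemma is a standard count for heavy paths.

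\begin{lemma}\label{lem:count}
For every real $a\ge1$, at most $2n/a$ nodes have $N_t\ge a$. Consequently,
\[
\sum_{t:\,N_t\ge a}\sqrt{N_t}=\Oh(n/\sqrt a),\qquad
\sum_{t:\,N_t\le a}N_t=\Oh(n\log2a),\qquad
\sum_{t:\,N_t\le a}N_t^{3/2}=\Oh(n\sqrt a).
\]
\end{lemma}

\begin{proof}
A subtree with fewer than $a$ leaves contains no such node. We show by induction that if $n_t\ge a$, then the subtree of $t$ contains at most $2n_t/a-1$ of them. If no child has $n_i\ge a$, the count is at most $1$. If two or more do, it is at most $1+2n_t/a-2$. If exactly one does, then it is the heavy child, and $t$ itself is counted only when $n_t-n_h\ge a$. The claim holds in all three cases. For the sums, group the nodes by $\lfloor\log_2N_t\rfloor$.
\end{proof}

\subsection{A kernel with small capacities}

A \emph{valley} with \emph{triple} $(d,\alpha,\beta)\in\N^3$ is the function on $\N$ given by
\[
y\longmapsto d+\dist\big(y,\{\alpha,\alpha+2,\dots,\alpha+2\beta\}\big).
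\]
Its successive differences are $\pm1$, and their signs spell the word $(-)^\alpha(+-)^\beta{+}{+}{+}\cdots$. We call $\alpha+2\beta$ its \emph{span}. Deleting a prefix of this word, or overwriting a suffix with plus signs, gives a word of the same form. Neither operation increases the span, and the new triple can be computed in constant time.

The first assertion below is due to Ducoffe and Popa~\cite{DP18a}. We include a short proof from Lemma~\ref{lem:dual}.

\begin{lemma}\label{lem:valley}
The profile $\delta_t$ is a valley of span at most $|S_t|$. Its triple can be computed from four evaluations of $\delta_t$, at points in $[0,n_t+1]$.
\end{lemma}

\begin{proof}
Let $c$ be the table. Then $\delta_t(x)=\max\{c(-)-x,\ c(x\bmod2),\ c(+)+x\}$. If $\delta_t(x+2)=\delta_t(x)+2$, only the last term can attain the maximum at $x+2$. By~\eqref{eq:lip}, all later differences are then $+1$. Likewise, if $\delta_t(x+2)=\delta_t(x)-2$, only the first term can attain the maximum at $x$, and all earlier differences are $-1$. Finally, all differences from $|S_t|$ on are $+1$. Together these force the stated form.

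Now $\delta_t(0)=d+\alpha$ and $\delta_t(n_t)=d+n_t-\alpha-2\beta$. These two values determine the midpoint $\gamma=\alpha+\beta$. One of $\gamma$ and $\gamma+1$ lies in $\{\alpha,\alpha+2,\dots,\alpha+2\beta\}$, so $d=\min\{\delta_t(\gamma),\delta_t(\gamma+1)\}$. Then $\alpha=\delta_t(0)-d$ and $\beta=\gamma-\alpha$.
\end{proof}

A \emph{plan} for the demand $x$ at an internal node $t$ consists of $z\in\N^{E(Q_t)}$, $u\in\N^{P_t}$ and $r\in\N$ with $r+\|u\|=x$. Put $u_i=0$ for $i\notin P_t$. The \emph{load} of a child $i$ is $y_i=u_i+\sum_jz_{ij}$, and the \emph{cost} of the plan is $r+\sum_i\delta_i(y_i)$.

Every matching of $G_t\langle x\rangle$ \emph{induces} a plan. There $z_{ij}$ counts its edges between $G_i$ and $G_j$, $u_i$ counts the terminals matched into $G_i$, and $r$ counts the exposed terminals.

\begin{lemma}\label{lem:plan}
The minimum cost of a plan is $\delta_t(x)$, and every maximum matching of $G_t\langle x\rangle$ induces an optimal plan.
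\end{lemma}

\begin{proof}
Take a matching and the plan that it induces. Replacing the outside partners of the vertices of $G_i$ by terminals shows that at least $\delta_i(y_i)$ vertices of $G_i$ are exposed. So a maximum matching induces a plan of cost at most $\delta_t(x)$.

Conversely, take any plan, and an optimal solution for the demand $y_i$ in each $G_i$, with list $A_i$. Regard the sets $S_i$ as different labels. For each $ij\in E(Q_t)$, perform $z_{ij}$ pairing rounds on $A_i$ and $A_j$. As in Lemma~\ref{lem:ops}, the loss does not increase, and in the end $|A_i|\le u_i$ for all $i$. Concatenating the lists gives a solution for $x$ whose loss is at most the cost of the plan.
\end{proof}

The next lemma is the main step of this section. Both the demand and the span of the heavy child may be far larger than $N_t$. However, only a window of length $2N_t$ in the profile of the heavy child is relevant.

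\begin{lemma}\label{lem:kernel}
Given $x$ and the triples of the children of $t$, we can construct in $\Oh(s_t)$ time an instance $(K,b)$ of $b$-{\sc Matching}, called a \emph{kernel}, with the following properties.
\begin{enumerate}
\item The graph $K$ arises from $Q_t$ by substituting, for each child $i$, three vertices $i^0,i^1,i^2$ with the single edge $i^1i^2$, and by adding a vertex $w$ adjacent to $i^0,i^1,i^2$ for all $i\in P_t$.
\item We have $\|b\|\le4N_t$, and $b_{i^0}+b_{i^1}+b_{i^2}\le|S_i|$ for every child $i$.
\item From a maximum $b$-matching of $K$, we obtain $\delta_t(x)$ and an optimal plan in $\Oh(s_t)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be the heavy child and $N=N_t$. Call $u_h$ the \emph{absorbing variable} if $h\in P_t$, and call $r$ so otherwise. Put $a=\max\{0,x-N\}$ and $x'=x-a\le N$. Define
\[
f(y)=\begin{cases}\delta_h(y+a)&\text{if }h\in P_t,\\ \delta_h(y)+a&\text{otherwise.}\end{cases}
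\]
Every plan for $x'$ \emph{extends} to a plan for $x$, by adding $a$ to the absorbing variable. The cost of the extension is $r+f(y_h)+\sum_{i\ne h}\delta_i(y_i)$, where $r$ and the loads are those of the plan for $x'$.

Let $f_h$ agree with $f$ on $[0,2N]$ and increase by one at every later step. By~\eqref{eq:lip} we have $f_h\ge f$. Furthermore, $f_h$ is a valley of span at most $\min\{2N,|S_h|\}$. For $i\ne h$ let $f_i=\delta_i$. The \emph{reduced cost} of a plan for $x'$ is $r+\sum_if_i(y_i)$. It is at least the cost of the extension, and hence at least $\delta_t(x)$.

We claim that some plan for $x'$ has reduced cost exactly $\delta_t(x)$. Start from the optimal plan for $x$ induced by a maximum matching. It has $\sum_{i\ne h}y_i\le N$, so $\sum_{i\ne h}u_i\le N$ and $\sum_jz_{hj}\le N$. If $h\in P_t$, move all of $r$ into $u_h$. By~\eqref{eq:lip}, this does not increase the cost. In both cases the absorbing variable now equals $x-\sum_{i\ne h}u_i\ge a$. So the plan is the extension of a plan for $x'$. In the latter, $y_h\le x'+N\le2N$, and thus $f_h(y_h)=f(y_h)$. This proves the claim. It follows that every plan of minimum reduced cost extends to an optimal plan for $x$.

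To minimize the reduced cost we use the gadget of~\cite{DP18a,KN18}. Let $(d_i,\alpha_i,\beta_i)$ be the triple of $f_i$. Set $b_{i^0}=\alpha_i$, $b_{i^1}=b_{i^2}=\beta_i$ and $b_w=x'$. The vertex $w$, the heavy child and the other children contribute at most $N$, $2N$ and $N$ to $\|b\|$. With the bounds on the spans, this gives the second property.

In $K_b$, the copies of $i^0,i^1,i^2$ induce a graph $Z_i$ made of $\alpha_i$ isolated vertices and a complete bipartite graph with $\beta_i$ vertices per side. With all its vertices labelled, $Z_i$ has profile $f_i-d_i$. Indeed, the first $\alpha_i$ terminals are matched to the isolated vertices, and each further pair of terminals replaces one edge of a perfect matching of the rest, as long as such edges remain.

Finally, $K_b$ is the graph that $Q_t$ and $P_t$ build from the $Z_i$, together with $x'$ terminals. By Lemma~\ref{lem:plan} applied to this graph, a maximum $b$-matching induces a plan minimizing $r+\sum_i(f_i(y_i)-d_i)$. This plan has minimum reduced cost.
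\end{proof}

\begin{proposition}\label{prop:reduction}
Given a composition tree that represents $G$, a maximum matching can be computed in $\Oh(n+m)$ time plus the time to solve five kernels at each internal node.
\end{proposition}

\begin{proof}
A leaf has the triple $(0,1,0)$. Going upwards, we compute all triples with four kernels per node (Lemmas~\ref{lem:valley} and~\ref{lem:kernel}). We then go downwards, starting with the demand $0$ at the root. One more kernel per node gives an optimal plan, whose loads become the demands of the children. A load is at most $x+2N_t$, so all numbers remain polynomial in $n$.

Lastly, we go upwards and build optimal solutions as in Lemma~\ref{lem:plan}. We stop the pairing rounds of an edge once both lists are empty. Each round performed removes a vertex from the lists for good, so there are at most $n$ rounds. The remaining work is $\Oh(n+\sum_ts_t)=\Oh(n+m)$.
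\end{proof}

\subsection{Main results}

For an integer $k\ge2$, call a node \emph{$k$-small} if $\ell_t\le k$, and put $s=\min\{n+m,kn\}$. A $k$-small node has $s_t\le k\ell_t\le k^2$. Hence the sum of $s_t$ over the $k$-small nodes is at most $2s$.

\begin{lemma}\label{lem:detcost}
The kernels at all $k$-small nodes can be solved deterministically in total time $\Oh(k\sqrt{ns})$.
\end{lemma}

\begin{proof}
If $N_t>k^2$ we use Lemma~\ref{lem:gk}(b). By Lemma~\ref{lem:count} there are at most $2n/k^2$ such nodes, so they cost $\Oh(kn)$ together.

At the other nodes we use Lemma~\ref{lem:gk}(a), at cost $\Oh(N_t^{3/2}+s_t\sqrt{N_t})$. By Lemma~\ref{lem:count}, the terms $N_t^{3/2}$ sum to $\Oh(kn)$. For the remaining terms let $\theta=k^2n/s\ge1$. By Lemma~\ref{lem:count} again,
\[
\sum_{N_t\le\theta}s_t\sqrt{N_t}\le2s\sqrt\theta=2k\sqrt{ns},
\qquad
\sum_{N_t>\theta}s_t\sqrt{N_t}\le k^2\cdot\Oh(n/\sqrt\theta)=\Oh(k\sqrt{ns}).
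\]
Since $s\ge n$, we also have $kn\le k\sqrt{ns}$.
\end{proof}

\begin{theorem}\label{thm:det}
For every graph $G$ and $k\in\{sw(G),mw(G)\}$, {\sc Maximum Matching} can be solved deterministically in time
\[
\Oh\Big(k\sqrt{n\cdot\min\{n+m,kn\}}+m\Big).
\]
In particular, it can be solved in $\Oh(k^{3/2}\cdot n+m)$ time.
\end{theorem}

\begin{proof}
For $k=sw(G)$, all nodes of the tree of Lemma~\ref{lem:tree} are $k$-small. Apply Proposition~\ref{prop:reduction} and Lemma~\ref{lem:detcost}. For modular-width, use $sw(G)\le mw(G)+1$.
\end{proof}

\subsubsection*{Using an algorithm for general graphs}

The algorithm of~\cite{OAI26} is stated for graphs without capacities, so we must remove the capacities from a kernel without enlarging it much. We use the classical packing property of the butterfly network~\cite{Lei92}. Routing networks are used in a similar way for $f$-factors in~\cite{OAI26}. Let
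\[
\mu(K,b)=\|b\|+\sum_{uv\in E(K)}\min\{b_u,b_v\}.
\]

\begin{lemma}\label{lem:butterfly}
An instance $(K,b)$ of $b$-{\sc Matching} reduces to {\sc Maximum Matching} in a graph with $\Oh(\mu\log(\mu+2))$ vertices and edges, where $\mu=\mu(K,b)$. The reduction and the recovery of the solution take time linear in the sizes of the two graphs.
\end{lemma}

\begin{proof}
The butterfly of dimension $\lambda$ has nodes $(a,j)$ for $0\le a<2^\lambda$ and $0\le j\le\lambda$. For $j<\lambda$, it has arcs from $(a,j)$ to $(a,j+1)$ and to $(a',j+1)$, where $a'$ is $a$ with bit $j$ flipped. Its inputs are on level $0$ and its outputs are on level $\lambda$.

Any inputs $a_0<\dots<a_{p-1}$ can be linked to the outputs $0,\dots,p-1$ by disjoint paths. To see this, route $a_i$ to $i$ by correcting the bits from the lowest to the highest. If paths $i<i'$ met on level $j$, then $i\equiv i'\pmod{2^j}$ and $0<i'-i\le a_{i'}-a_i<2^j$, which is impossible.

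Replace each edge $uv$ of $K$ by $\min\{b_u,b_v\}$ parallel \emph{links}. For each vertex $v$ with at least one link, take the smallest butterfly that has a separate input for each of its links. We now build a graph $F$.
\begin{itemize}
\item Each butterfly node $\xi$ becomes an edge $\xi^{\rm in}\xi^{\rm out}$. These edges form a matching $M_0$.
\item Each arc from $\xi$ to $\zeta$ becomes the edge $\xi^{\rm out}\zeta^{\rm in}$.
\item Each link becomes an edge between the in-vertices of its two inputs.
\item In the butterfly of $v$, each of the first $\min\{b_v,2^\lambda\}$ outputs gets a pendant vertex at its out-vertex.
\end{itemize}
The graph $F$ has the stated size, and $M_0$ exposes exactly the added pendant vertices.

An $M_0$-augmenting path must start at such a vertex, descend through one butterfly, cross one link, and ascend through another butterfly to a pendant vertex. So $p$ disjoint augmenting paths give a $b$-matching of value $p$. Conversely, by the packing property, a $b$-matching of value $p$ gives $p$ disjoint augmenting paths, and hence a matching of size $|M_0|+p$. If $M$ is a maximum matching of $F$, then $M\triangle M_0$ contains $|M|-|M_0|$ disjoint augmenting paths. Their links therefore form a maximum $b$-matching.
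\end{proof}

\begin{theorem}\label{thm:rand}
Let $g\ge1$ be nondecreasing. Suppose that some algorithm, on every graph with $p$ vertices and edges in total, runs in $\Oh(p\cdot g(p))$ time and returns a maximum matching with probability at least $2/3$. Then, for $k\in\{sw(G),mw(G)\}$, {\sc Maximum Matching} can be solved without error in expected time
\[
\Oh\big(g(\Oh(k^5))\log^2k\cdot\min\{n+m,kn\}+m\big).
\]
\end{theorem}

\begin{proof}
As for Theorem~\ref{thm:det}, it suffices to bound the cost of the kernels at $k$-small nodes. If $N_t>k^3$ we use Lemma~\ref{lem:gk}(b), at a total cost of $\Oh(n)$ by Lemma~\ref{lem:count}.

At the other nodes we apply Lemma~\ref{lem:butterfly} and the given algorithm. We check in linear time that its output is a matching with no augmenting path~\cite{GT85}, and repeat until this is so. The expected number of runs is at most $3/2$.

Every vertex of a kernel has degree $\Oh(k)$, so $\mu=\Oh(kN_t)=\Oh(k^4)$. Thus the graphs passed to the algorithm have size $\Oh(k^5)$, and a kernel takes expected time $\Oh(s_t+\mu\log k\cdot g(\Oh(k^5)))$.

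There is a second bound on $\mu$. By Lemma~\ref{lem:kernel}, the nine edges that replace $ij\in E(Q_t)$ contribute at most $9|S_i||S_j|$. The edges $i^1i^2$ and the edges at $w$ contribute $\Oh(\|b\|)$. Hence $\mu=\Oh(\min\{kN_t,\ m_t+N_t\})$. By Lemma~\ref{lem:count}, the light sizes that are at most $k^3$ sum to $\Oh(n\log k)$. So the values $\mu$ sum to $\Oh(s\log k)$, and the theorem follows.
\end{proof}

The main theorem of~\cite{OAI26} asserts the hypothesis with $g(p)=p^{o(1)}$. Granting it, the expected running time is $k^{o(1)}\cdot\min\{n+m,kn\}+\Oh(m)$.

\subsection{Graphs with few $P_4$'s}

In~\cite{CDP19}, each family of exceptional quotients has its own matching algorithm. Theorem~\ref{thm:cw} lets us treat them all at once.

\begin{theorem}\label{thm:q}
Theorems~\ref{thm:det} and~\ref{thm:rand} also hold for $k=q(G)$. In particular, {\sc Maximum Matching} can be solved deterministically in $\Oh(q(G)^{3/2}\cdot n+m)$ time.
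\end{theorem}

\begin{proof}
The modular decomposition is a composition tree in which $Q_t$ is the quotient and $P_t$ contains all the children. Replace the complete and edgeless quotients by chains of binary nodes, and identify the exceptional quotients. Let $k_0\ge2$ be the least bound on the number of children of the other nodes. By Lemma~\ref{lem:exceptional}, this takes linear time and $k_0\le q(G)$.

We apply Proposition~\ref{prop:reduction}. Lemma~\ref{lem:detcost} and the proof of Theorem~\ref{thm:rand} bound the cost of the $k_0$-small nodes in any composition tree. So only the nodes with exceptional $Q_t$ are left.

For such a node, Lemma~\ref{lem:exceptional} gives an expression of $Q_t$ with $\Oh(1)$ labels and length $\Oh(s_t)$. Replace the creation of each vertex $i$ by a subexpression that builds the graph on $i^0,i^1,i^2$ and gives all three vertices the label of $i$. At the end, add the universal vertex $w$. This is an expression of the kernel $K$ with $\Oh(1)$ labels and length $\Oh(s_t)$. By Theorem~\ref{thm:cw}, the kernel is solved in $\Oh(s_t)$ time. These costs sum to $\Oh(n+m)$.
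\end{proof}

\section{Applications to other graph classes}\label{sec:appl}

Theorem~\ref{thm:cw} needs an expression as input. For any fixed bound on the clique-width, Korhonen and Soko{\l}owski~\cite{KS24} compute an expression with a bounded number of labels in time $n^{1+o(1)}+\Oh(m)$. So this time suffices for {\sc Maximum Matching} on every class of bounded clique-width, given the graph alone. It is linear as soon as $m\ge n^{1+\varepsilon}$ for a fixed $\varepsilon>0$.

Finally, Ducoffe and Popa~\cite{DP18a} single out $b$-{\sc Matching} on graphs of bounded treewidth as a difficult case. Going through clique-width would give a doubly exponential dependency on the treewidth. Overlapping labels avoid this, by the argument that bounds multi-clique-width in terms of treewidth~\cite{Fur17}.

\begin{corollary}
On graphs of treewidth $k$, $b$-{\sc Matching} can be solved deterministically in $2^{\Oh(k)}\cdot n$ time.
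\end{corollary}

\begin{proof}
In $2^{\Oh(k)}\cdot n$ time, compute a rooted tree decomposition with $\Oh(n)$ bags of size at most $p=2k+2$~\cite{Kor21}. From the root downwards, colour the vertices with $p$ colours so that the colours within each bag are distinct. We use one label per colour, and two more labels, \emph{new} and \emph{old}.

For each bag $X$, we build the graph induced by the vertices that occur below $X$ but not in $X$. In it, $S_c$ is the set of neighbours of the vertex of $X$ with colour $c$, and is empty if there is no such vertex. To pass from a bag to its parent, we drop one by one the vertices that are absent from the parent. To drop $v$, of colour $c$, we create it with the label \emph{new} and with the colours of its neighbours still in the bag. We then take the union with the current graph, join \emph{new} and $c$, and rename both to \emph{old}. The joined sets are disjoint.

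A vertex that enters the bag has no neighbour among the vertices already built in this subtree. So the graph of the parent is the union of the graphs obtained from its children. At the root we drop all vertices. This builds $G$ with $p+2$ labels and $\Oh(n)$ operations, and Theorem~\ref{thm:cw} applies.
\end{proof}

\end{document}
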